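\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\SL}{SL}

\newcommand{\bl}{{\beta_l}}
\newcommand{\kllm}{{K_{l,l}^m}}
\newcommand{\uca}{\overline{\mathcal{C}}}
\newcommand{\LL}{\mathcal{L}_\Delta}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Dia}{\widetilde{\Diamond}_l^m}
\newcommand{\seed}{\widetilde{\mathbf{s}}_l^m}
\newcommand{\wts}{\widetilde{\boldsymbol{\sigma}}_l^m}
\newcommand{\hive}{\mathsf{H}}

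\begin{document}

\title{Cluster Algebras, Flagged Kronecker Quivers, and Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fei's theorem that, for all $l,m\geq 2$, the
semi-invariant ring of the $l$-flagged $m$-arrow Kronecker quiver is a graded
upper cluster algebra with non-inverted frozen variables.
A degree count shows that the Jacobian of the initial extended cluster is the
product of its mutable variables, and this one formula controls all
denominators. The only theorem of cluster theory that we use is the upper bound
theorem of Berenstein, Fomin and Zelevinsky.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{Fk1,Fk2}, Fei approached Kronecker coefficients through the
semi-invariant ring $\SI_\bl(\kllm)$ of the quiver $\kllm$
$$-1\longrightarrow -2\longrightarrow\cdots\longrightarrow -l
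\ \xrightarrow{\ m\text{ arrows}\ }\
l\longrightarrow\cdots\longrightarrow 2\longrightarrow 1$$
with dimension vector $\bl(i)=|i|$.
Every Kronecker coefficient is an alternating sum of dimensions of weight spaces
of such a ring. His polyhedral formulas rest on the following theorem, proved in
\cite{Fk1} for $m=2$ and in \cite[Theorem 0.1]{Fk2} in general.

\begin{theorem}[=Theorem \ref{T:main}] \label{T:intro}
Let $l,m\geq 2$. There is an isomorphism of graded algebras
$\SI_\bl(\kllm)\cong\uca(\Dia,\seed;\wts)$.
\end{theorem}

\noindent The right-hand side is the upper cluster algebra of Fei's seed, which
we recall in full below. Its frozen variables are not inverted. We also find
explicit signs for the initial variables that turn the isomorphism into an
equality.

The proof in \cite{Fk2} is, as far as we know, the only one available for
general $m$; the recent paper \cite{FF} takes the theorem from there.
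It starts from the cluster structures on triples and quadruples of flags
\cite{Fs1,FW}. It embeds an open part of the quotient for central maps in
$\SL_l$ into a product of spaces of quadruples, and removes the resulting
localization by comparing two triangulations through a sequence of flips.
It then lifts the seed to arbitrary central maps, and needs a second embedding
for the divisors on which a central map is singular.

None of these steps is needed here. We write the ring as the ring of invariants
of $m$ square matrices under two unitriangular groups, and we look only at the
initial seed. Its variables are irreducible determinants, and they determine the
matrices by a triangular system of linear equations. The exchange relations force
each mutable variable to divide the Jacobian of the extended cluster. Since the
degrees of the frozen variables add up to $ml^2$, the Jacobian has no room for
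any other factor. On the other hand, when an invariant is written in terms of a
cluster, every prime factor of its denominator divides the Jacobian of that
cluster. This gives the Laurent property and the polynomiality in the frozen
variables together. The general form of the argument is Theorem \ref{T:crit}.

The ideas behind this criterion have several sources. The closest is Fei's recent
work on symmetric branching \cite{Fsb}, where a sum of frozen weights determines
a Jacobian divisor and the Jacobian is used to recognize adjacent Laurent charts
(see Lemma 4.12 there). Fei and Xue \cite{FX} use a contracted volume form and
its weight to find a seed for $3\times2\times2$ tensors. Theorem \ref{T:crit} is
an elementary version of this principle for linear actions, and we claim no
priority for the principle. Comparing two differential forms by their degrees is
familiar in invariant theory \cite[Theorem 1.2]{Pa}, and the behavior of the
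volume form under mutation is well known \cite[Appendix A]{BMRS}. Our treatment
of denominators follows the birational case of the Jacobian conjecture
\cite{Ke,BCW}, and the easier inclusion is the starfish argument
\cite[Proposition 3.6]{FP}. The matrix form of the seed, the Gauss slice, and the
clearing of denominators by Jacobi's identity appear in \cite{FF}.
What we add is a recursion \eqref{eq:XY} in which all triangles of the seed look
alike, and a direct verification of the criterion. We do not revisit the second
part of \cite{Fk2}, on quivers with potentials.

Section \ref{S:basic} passes from quivers to matrices and records a fact on
singular matrices. Section \ref{S:semi} studies the initial variables. Section
\ref{S:UCA}, which is independent of the first two, proves the criterion. In
Section \ref{S:main} we describe the quiver and finish the proof. We quote one
result, \cite[Corollary 1.9]{BFZ}. From \cite{Fk2} we take only the definition of
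the seed.

\subsection*{Notations and Conventions}
We work over an algebraically closed field $k$ of characteristic zero, and fix
$l,m\geq 2$. Matrices of a quiver representation act on row vectors. We write
$U^-$ and $U$ for the groups of lower and upper unitriangular $l\times l$
matrices. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.
A polynomial \emph{divides} a differential form on a vector space if it divides
all of its coefficients.

\section{Basic Objects} \label{S:basic}

By definition $\SI_\bl(\kllm)=k[\Rep_\bl(\kllm)]^{\SL_\bl}$, where
$\SL_\bl=\prod_i\SL_{|i|}$ acts by base change. It is graded by the characters of
$\prod_i\GL_{|i|}\times T$, where $T=(k^\times)^m$ rescales the $m$ central maps.
Put
$$V=(\Mat_l)^m,\qquad N=U^-\times U,\qquad R=k[V]^N,$$
where $(a,b)\in N$ sends $g=(g_1,\dots,g_m)$ to $(ag_1b^{-1},\dots,ag_mb^{-1})$.
We view $V$ as the set of representations whose arms are \emph{standard}, that
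is, given by the matrices $(I_i,0)$ on the left arm and their transposes on the
right arm. The next lemma is an instance of the transfer principle \cite{Gr};
see also \cite[Appendix A]{FF}.

\begin{lemma} \label{L:transfer}
Restriction to $V$ is an isomorphism $\SI_\bl(\kllm)\cong R$.
\end{lemma}

\begin{proof}
The representations in which all maps on the arms have maximal rank form an open
set with complement of codimension two. So this open set has the same regular
functions as $\Rep_\bl(\kllm)$. Any $i$ independent vectors of $k^{i+1}$ are the
first rows of a matrix in $\SL_{i+1}$. Working from the end of each arm toward
the center, we see that $\SL_\bl$ acts transitively on pairs of arms of maximal
rank, and that the stabilizer of the standard pair projects isomorphically onto
$N$ at the vertices $-l$ and $l$. Hence the open set is $\SL_\bl\times^NV$, whose
ring of invariants is $R$.
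\end{proof}

From now on we identify the two rings. Let $S\subset V$ be the subspace on which
$g_1$ is diagonal. Its dimension is
$$q:=l+(m-1)l^2=\dim V-\dim N.$$

\begin{lemma} \label{L:slice}
The restriction $R\to k[S]$ is injective. The points of $V$ with nontrivial
stabilizer lie in a closed subset of codimension two.
\end{lemma}

\begin{proof}
A matrix whose leading principal minors are nonzero is uniquely the product of an
element of $U^-$, a diagonal matrix and an element of $U$. So $N\cdot S$ is
dense. By uniqueness, if $g$ has a nontrivial stabilizer, then a leading
principal minor of $g_1$ vanishes, and so does one of $g_2$.
\end{proof}

For $X,Y\in\Mat_l$ and $i,j\geq0$ with $i+j\leq l$, stack the first $i$ rows of
$X$ over the first $j$ rows of $Y$. Let $D_{i,j}=D_{i,j}(X,Y)$ be the determinant
of the square matrix $M$ formed by the first $p=i+j$ columns of the stack. In
particular $D_{0,0}=1$.

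Suppose that $D_{i,j}=0$. Then $\adj M$ has rank at most one, so
$\adj M=\kappa\lambda$ for a column $\kappa$ and a row $\lambda$ with
$M\kappa=0$ and $\lambda M=0$. When $p<l$, we truncate row $i+1$ of $X$ and row
$j+1$ of $Y$ to length $p$, and call their products with $\kappa$ respectively
$a$ and $b$. We let $c$ be the product of $\lambda$ with column $p+1$ of the
stack.

\begin{lemma} \label{L:six}
If $D_{i,j}=0$, then each of the following holds whenever its terms are defined:
\begin{align*}
D_{i+1,j}&=(-1)^{j+1}ac, & D_{i-1,j+1}&=(-1)^j\lambda_ib, &
D_{i,j-1}&=\lambda_p\kappa_p,\\
D_{i-1,j}&=(-1)^j\lambda_i\kappa_p, & D_{i+1,j-1}&=(-1)^{j-1}\lambda_pa, &
D_{i,j+1}&=-bc.
\end{align*}
\end{lemma}

\begin{proof}
The $(r,s)$ cofactor of $M$ is $\lambda_r\kappa_s$. Hence replacing row $r$ of
$M$ by a row $\xi$ gives determinant $\lambda_r(\xi\kappa)$, and bordering $M$ by
a last row $\xi$ and a last column $\eta$ gives $-(\xi\kappa)(\lambda\eta)$.
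Each of the six determinants is a cofactor, a replacement or a bordering, up to
the sign needed to put its rows in order.
\end{proof}

\section{The Initial Semi-invariants} \label{S:semi}

\subsection{The functions $t^n_{i,j}$ and their lifts}
Let $w$ be the antidiagonal matrix with $w_{l+1-j,\,j}=(-1)^{j-1}$. We have
$w^{-1}=w^T=\pm w$, and each lower left square block of $w$, including $w$
itself, has determinant $1$. For $g\in(\GL_l)^m$ and $2\leq n\leq m$, define
\begin{equation} \label{eq:XY}
X_n=\begin{cases} g_n & n\text{ even},\\ w^{-1}g_n^{-1}w & n\text{ odd},\end{cases}
\qquad\quad Y_2=g_1,\qquad Y_{n+1}=Y_nX_n^{-1}w.
\end{equation}
In terms of the alternating products $h_n=g_1g_2^{-1}\cdots g_n^{(-1)^{n-1}}$,
this says that
\begin{equation} \label{eq:Yh}
Y_n=\pm h_{n-1}\ \text{ for even $n$},\qquad Y_n=\pm h_{n-1}w\ \text{ for odd $n$}.
\end{equation}
For a function $f$ of $g$, its \emph{dual} is
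$\check f(g)=f(g_1^T,\dots,g_m^T)$. Duality preserves $R$, and
$\check X_n=X_n^T$. We put $t^n_{i,j}=D_{i,j}(X_n,Y_n)$. Then
\begin{equation} \label{eq:glue}
t^n_{i,0}=\check t^n_{i,0},\qquad t^2_{0,j}=\check t^2_{0,j},\qquad
t^{n+1}_{0,j}=t^n_{l-j,j}/\det X_n.
\end{equation}
The first two identities concern leading principal minors of $X_n$ and $g_1$.
In the third, both sides equal the upper right $j\times j$ minor of
$Y_nX_n^{-1}$.

Let $\hive$ be the set of $(i,j)\in\mathbb{Z}_{\geq0}^2$ with $i+j\leq l$, other
than the three corners $(0,0)$, $(l,0)$ and $(0,l)$. Put $\delta_n=\det g_n$ and
$e_n=\prod_{r<n,\ r\text{ even}}\delta_r$.

\begin{definition} \label{D:x}
For $2\leq n\leq m$ and $(i,j)\in\hive$, we set
\begin{equation} \label{eq:lift}
x^n_{i,j}=e_n^{[j>0]}\ \delta_n^{[n\text{ odd and }i>0]}\ t^n_{i,j}.
\end{equation}
By \eqref{eq:glue} we have $x^n_{i,0}=\check x^n_{i,0}$,
$x^2_{0,j}=\check x^2_{0,j}$, $x^{n+1}_{0,j}=x^n_{l-j,j}$ and
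$\check x^{n+1}_{0,j}=\check x^n_{l-j,j}$. The family $\bx$ consists of
$\delta_1,\dots,\delta_m$ and all the $x^n_{i,j}$ and $\check x^n_{i,j}$, with
these identifications made.
\end{definition}

The family $\bx$ has $q$ members. Indeed, $\delta_1$ and the $x^2_{0,j}$ give $l$
of them, and for each $n\geq 2$ there are $l^2$ more, namely $\delta_n$ and the
$x^n_{i,j},\check x^n_{i,j}$ with $i>0$. Let $\bt$ be the corresponding family
$$t^2_{0,j}\quad(1\leq j\leq l),\qquad t^n_{i,j}\quad(i>0),\qquad
\check t^n_{i,j}\quad(i,j>0),$$
in which corners are allowed. It also has $q$ members. As $t^2_{0,l}=\delta_1$
and $t^n_{l,0}=\delta_n^{\pm1}$, the members of each family are Laurent monomials
in the other.

\begin{lemma} \label{L:irr}
Each member of $\bx$ lies in $R$, and is homogeneous and irreducible in $k[V]$.
The degree of $x^m_{l-j,j}$ in $g_r$ is $j$ for odd $r$ and $l-j$ for even $r$.
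\end{lemma}

\begin{proof}
It suffices to treat $x^n_{i,j}$. By \eqref{eq:Yh} and the formulas of Laplace
and Cauchy--Binet, $t^n_{i,j}$ is a signed sum of products of one $j$-minor of
each of $g_1,g_2^{-1},\dots,g_{n-1}^{\pm1}$ and one $i$-minor of $g_n^{(-1)^n}$.
By Jacobi's identity, $\delta_r$ times a $j$-minor of $g_r^{-1}$ is, up to sign,
an $(l-j)$-minor of $g_r$. The factors in \eqref{eq:lift} supply one $\delta_r$
for each nonempty minor of an inverse. So $x^n_{i,j}$ is a polynomial,
homogeneous of degree less than $l$ in each $g_r$, and the stated degrees follow.

The substitution $g_r\mapsto ag_rb$, with $a\in U^-$ and $b\in U$, changes
$(X_n,Y_n)$ to $(a'X_nb',\,aY_nb')$. Here $(a',b')=(a,b)$ for even $n$, and
$(a',b')=(w^{-1}b^{-1}w,\,w^{-1}a^{-1}w)$ for odd $n$. In both cases $a'\in U^-$
and $b'\in U$, so $t^n_{i,j}$ is invariant.

Replacing $g_1$ by $Y_n$ and $g_n$ by $X_n$ is an automorphism of the variety
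$(\GL_l)^m$. In the new coordinates, $t^n_{i,j}$ is the determinant of a matrix
of distinct variables, and it is neither $\det X_n$ nor $\det Y_n$. So it is
irreducible in $k[V][\delta_1^{-1},\dots,\delta_m^{-1}]$. No $\delta_r$ divides
$x^n_{i,j}$, whose degree in $g_r$ is less than $l$. Hence $x^n_{i,j}$ is
irreducible in $k[V]$.
\end{proof}

\begin{lemma} \label{L:birational}
The family $\bx$ is algebraically independent, and $R\subset k(\bx)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L:slice} and \ref{L:irr}, the members of $\bx$, and hence all
$t^n_{i,j}$ and $\check t^n_{i,j}$ with $(i,j)\in\hive$, have nonzero
restrictions to $S$. Let $F\subseteq k(S)$ be the field generated by the
restriction of $\bx$. It contains the diagonal entries $t^2_{0,j}/t^2_{0,j-1}$ of
$g_1$.

Suppose that $F$ contains the entries of $g_1,\dots,g_{n-1}$, and so those of
$Y_n$ and $\check Y_n$. For $i>0$, the $(i,i+j)$ entry of $X_n$ occurs linearly
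in $t^n_{i,j}$, with the nonzero coefficient $\pm t^n_{i-1,j}$. All other entries
of $X_n$ in this determinant have a smaller sum of indices. The same holds for
the $(i+j,i)$ entry and $\check t^n_{i,j}$. By induction on the sum of indices,
$F$ contains all entries of $X_n$, and so those of $g_n$.

Thus $F=k(S)$. Both claims follow, since $\bx$ has $\dim S$ members and $R$
embeds in $k[S]$.
\end{proof}

\subsection{Comparison with Schofield's semi-invariants}
The extended cluster $\seed$ of \cite[Sections 2 and 5.1]{Fk2} is built from
Schofield's determinants $s^n_{i,j}$. They are weight vectors, and on standard
arms they become
$$s^n_{i,j}=D_{i,j}(g_n,h_{n-1})\ \text{ for even $n$},\qquad
s^n_{i,j}=D_{i,j}(g_n,h_n)\ \text{ for odd $n$}.$$
Their lifts are $\widetilde s^{\,n}_{i,j}=e_n^{[j>0]}s^n_{i,j}$, except that
$\widetilde s^{\,n}_{i,j}=\widetilde s^{\,n-1}_{i,j}$ when $n$ is odd and
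$i+j=l$. The family $\seed$ consists of these lifts, their duals, and the
$\delta_n$. We write $\wts$ for the family of their weights.

\begin{lemma} \label{L:compare}
We have $x^n_{i,j}=\pm\widetilde s^{\,n}_{i,j}$ for even $n$, and
$x^n_{i,j}=\pm\widetilde s^{\,n}_{l-i-j,j}$ for odd $n$.
\end{lemma}

\begin{proof}
The even case is immediate from \eqref{eq:Yh}. Let $n$ be odd and $i'=l-i-j$.
Up to sign, $s^n_{i',j}$ is the determinant of the $l\times l$ matrix made of the
first $i'$ rows of $g_n$, the first $j$ rows of $h_n$ and the first $i$ rows of
$w$. Right multiplication by $g_n^{-1}w$ turns these into the first rows of $w$,
$\pm Y_n$ and $\pm X_n$ respectively. So $s^n_{i',j}=\pm\delta_nt^n_{i,j}$, which
settles the case $i>0$. For $i=0$ we use $x^n_{0,j}=x^{n-1}_{l-j,j}$ and the even
case.
\end{proof}

\section{A Criterion for Upper Cluster Algebras} \label{S:UCA}

In this section $V$, $N$, $R$, $q$ and $\bx$ denote general objects.
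A \emph{seed} $(\Delta,\bx)$ consists of an ice quiver $\Delta$ without loops or
$2$-cycles, and of algebraically independent elements $x_v$ indexed by its $q$
vertices. The sets of mutable and frozen vertices are $\Delta_\mu$ and
$\Delta_\nu$. For $u\in\Delta_\mu$, put
$$P_u=\prod_{u\to v}x_v+\prod_{v\to u}x_v,\qquad
\rho_u=\prod_{u\to v}x_v\Big/\prod_{v\to u}x_v,\qquad x_u'=P_u/x_u.$$
The exponent vectors of the $\rho_u$ are the rows of the matrix $B(\Delta)$.
Mutation at $u$ replaces $x_u$ by $x_u'$, giving a family $\bx^u$, and changes
$\Delta$ by the usual rule \cite{BFZ}. Let $\LL(\bx)$ be the ring of Laurent
polynomials in $\bx$ in which no frozen variable has a negative exponent. The
\emph{upper cluster algebra} (UCA) $\uca(\Delta,\bx)$ is the intersection of
these rings over all seeds obtained by iterated mutation.

A \emph{weight configuration} $\boldsymbol\sigma$ assigns weights to the $x_v$ so
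that every $\rho_u$ has weight zero. It grades the UCA, which is then denoted by
$\uca(\Delta,\bx;\boldsymbol\sigma)$.

\begin{lemma}[{\cite[Corollary 1.9]{BFZ}}] \label{L:BFZ}
If the rows of $B(\Delta)$ are linearly independent, then
$$\uca(\Delta,\bx)=\LL(\bx)\cap\bigcap_{u\in\Delta_\mu}\LL(\bx^u).$$
\end{lemma}

\begin{proof}
The cited result says that the right-hand side is unchanged by mutations, when
the ground ring is $\mathbb{Z}$ and the frozen variables are inverted. Only
finite intersections are involved, so this remains true after the flat base
change to $k$. Our rings are cut out of the full Laurent rings by requiring a
nonnegative order along $x_v=0$ for each frozen $v$. This order is the same in
all seeds. Indeed, $x_v$ does not divide $P_u$, so setting $x_v=0$ in
$x_ux_u'=P_u$ leaves a birational change of the other variables.
\end{proof}

\begin{lemma} \label{L:Keller}
Let $z_1,\dots,z_q$ be algebraically independent polynomials on a vector space
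$V$, and let $A,A'$ be coprime elements of $k[z_1,\dots,z_q]$. If an irreducible
$f\in k[V]$ divides both $A$ and $A'$ in $k[V]$, then $f$ divides
$dz_1\wedge\cdots\wedge dz_q$.
\end{lemma}

\begin{proof}
The map $z:V\to k^q$ sends the hypersurface $f=0$ into the set $A=A'=0$, of
dimension at most $q-2$. At a general point of the hypersurface, $dz$ therefore
has rank at most $q-2$ on the tangent hyperplane, and rank at most $q-1$ on $V$.
\end{proof}

\begin{theorem} \label{T:crit}
Let an algebraic group $N$ act linearly on $V$, with finite stabilizers outside a
closed subset of codimension at least two, and let $R=k[V]^N$. Let
$(\Delta,\bx)$ be a seed with $q=\dim V-\dim N$ vertices. Suppose that
\begin{enumerate}
\item each $x_v$ lies in $R$, and is homogeneous and irreducible in $k[V]$;
\item $R\subset k(\bx)$;
\item the rows of $B(\Delta)$ are linearly independent, and each has an entry
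$\pm1$;
\item $x_u$ divides $P_u$ in $k[V]$ for each $u\in\Delta_\mu$;
\item $\sum_{v\in\Delta_\nu}\deg x_v=\dim V$.
\end{enumerate}
Then $R=\uca(\Delta,\bx)$.
\end{theorem}

\begin{proof}
The $x_v$ are pairwise coprime in $k[V]$, being irreducible and algebraically
independent.

\emph{Step 1. The Jacobian.}
Let $\omega=dx_1\wedge\cdots\wedge dx_q$, which is nonzero. Contract a constant
volume form on $V$ with the linear vector fields given by a basis of the Lie
algebra of $N$. We get a $q$-form $\theta$ whose coefficients are homogeneous of
degree $\dim N$. It vanishes only where the stabilizer is infinite, so its
coefficients have no common factor. At a general point, both $\omega$ and
$\theta$ lie in the top exterior power of the $q$-dimensional conormal space of
the orbit. Hence $\omega=J\theta$ for a rational function $J$, which must be a
polynomial. By (5),
$$\deg J=\sum_v(\deg x_v-1)-\dim N=\sum_{u\in\Delta_\mu}\deg x_u.$$

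Fix $u\in\Delta_\mu$. By (3) there is a vertex $v$ with $P_u=x_vM+M'$, where $M$
and $M'$ are coprime monomials involving neither $x_u$ nor $x_v$. In particular
$P_u$ is irreducible as a polynomial in $\bx$. By (4), $P_u=x_u^{\epsilon}f$ in
$k[V]$, with $\epsilon\geq1$ and $x_u\nmid f$. If $\eta$ is the wedge product of
the differentials of the other $q-2$ variables, then
$$\pm MJ\theta=dx_u\wedge dP_u\wedge\eta
=x_u^{\epsilon}\,dx_u\wedge df\wedge\eta .$$
So $x_u^{\epsilon}$ divides $J$. This holds for every mutable $u$, and comparing
degrees shows that every $\epsilon$ equals $1$ and that $J$ has no further
factor. After rescaling $\theta$, we have
\begin{equation} \label{eq:J}
\omega=\Big(\prod_{u\in\Delta_\mu}x_u\Big)\theta,\qquad\text{and}\qquad
x_u'\in k[V],\quad x_u\nmid x_u'\quad\text{for all }u\in\Delta_\mu.
\end{equation}

\emph{Step 2. $R\subseteq\LL(\bx)$.}
By (2) we can write $\varphi\in R$ as $A/A'$ with $A,A'$ coprime in $k[\bx]$.
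Any irreducible factor of $A'$ in $k[V]$ divides $A=\varphi A'$, and so divides
$\omega$ by Lemma \ref{L:Keller}. By \eqref{eq:J} it is proportional to a mutable
variable. Thus $A'$ is a scalar times a monomial in the mutable variables.

\emph{Step 3. $R\subseteq\LL(\bx^u)$.}
Substituting $x_u=P_u/x_u'$ in the expression of Step 2, we get
$\varphi=A/(P_u^{s}M)$, where now $A\in k[\bx^u]$ and $M$ is a monomial in the
mutable members of $\bx^u$. Take $s\geq0$ minimal, and suppose that $s>0$. Then
$A$ and $P_u$ are coprime in $k[\bx^u]$, since $P_u$ is irreducible. In $k[V]$,
both $P_u$ and $A=\varphi P_u^sM$ are divisible by $x_u$. By Lemma
\ref{L:Keller}, $x_u$ divides the wedge product of the differentials of $\bx^u$.
But this product is $-(x_u'/x_u)\,\omega$, which is not divisible by $x_u$
according to \eqref{eq:J}. So $s=0$.

\emph{Step 4. The reverse inclusion.}
Steps 2 and 3 and Lemma \ref{L:BFZ} give $R\subseteq\uca(\Delta,\bx)$.
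An element of $\uca(\Delta,\bx)$ is an invariant rational function on $V$. As it
lies in $\LL(\bx)$, it can have poles only along the hypersurfaces $x_u=0$ with
$u$ mutable. As it lies in $\LL(\bx^u)$, and $x_u$ divides no member of $\bx^u$,
it has no pole along $x_u=0$. So it is a polynomial, and belongs to $R$.
\end{proof}

\section{$\SI_\bl(\kllm)$ as a UCA} \label{S:main}

We return to the notation of Sections \ref{S:basic} and \ref{S:semi}.

\subsection{The quiver}
The \emph{hive quiver} \cite{FG,Fs1} has vertex set $\hive$, and an arrow from
$(i,j)$ to each of $(i+1,j)$, $(i-1,j+1)$ and $(i,j-1)$ that lies in $\hive$.

\begin{definition} \label{D:quiver}
For each $2\leq n\leq m$, take two hive quivers, with vertices $(n;i,j)$ and
$(n;i,j)^\vee$. The ice quiver $\Dia$ is obtained from them as follows.
\begin{enumerate}
\item Identify $(n;i,0)$ with $(n;i,0)^\vee$, and $(2;0,j)$ with $(2;0,j)^\vee$.
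The parallel arrows along these sides are identified as well.
\item For $n<m$, identify $(n;l-j,j)$ with $(n+1;0,j)$, and likewise for the dual
vertices. The opposite arrows along these sides are cancelled.
\item Add vertices $1,\dots,m$, an arrow $1\to(2;0,l-1)$, and for $n\geq2$ the
arrows
\begin{align*}
(n;l-1,0)&\to n, & n&\to(n;l-1,1), & n&\to(n;l-1,1)^\vee && (n\text{ even}),\\
(n;1,0)&\to n, & n&\to(n;1,l-1), & n&\to(n;1,l-1)^\vee && (n\text{ odd}).
\end{align*}
\end{enumerate}
The frozen vertices are $1,\dots,m$ and all $(m;l-j,j)$ and $(m;l-j,j)^\vee$.
We attach $x^n_{i,j}$ to $(n;i,j)$, its dual to $(n;i,j)^\vee$, and $\delta_n$ to
$n$.
\end{definition}

\begin{remark}
This is the quiver of \cite[Sections 4.2 and 5.1]{Fk2}, up to the immaterial
arrows between frozen vertices. Only the labels differ: for odd $n$, our
$(n;i,j)$ has coordinates $(l-i-j,j)$ there, as in Lemma \ref{L:compare}. Since
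the $\delta_n$ have independent $T$-weights, the arrows between $1,\dots,m$ and
the mutable vertices are the only ones for which $\wts$ can be a weight
configuration.
\end{remark}

By Lemma \ref{L:birational}, $(\Dia,\bx)$ is a seed. Every mutable vertex is of
the form $(n;i,j)$ or $(n;i,j)^\vee$ with $i+j<l$. By duality it is enough to
consider the first kind.

\begin{lemma} \label{L:ratio}
Let $u=(n;i,j)$ with $i+j<l$, and omit the superscript $n$ on $t$. Then
\begin{align}
\rho_u&=\frac{t_{i+1,j}\,t_{i-1,j+1}\,t_{i,j-1}}{t_{i-1,j}\,t_{i+1,j-1}\,t_{i,j+1}}
&&\text{if } i,j>0; \label{eq:r1}\\
\rho_u&=\frac{t_{i+1,0}}{t_{i-1,0}}\cdot\frac{t_{i-1,1}}{t_{i,1}}\cdot
\frac{\check t_{i-1,1}}{\check t_{i,1}} &&\text{if } j=0; \label{eq:r2}\\
\rho_u&=\frac{t_{0,j-1}}{t_{0,j+1}}\cdot\frac{t_{1,j}}{t_{1,j-1}}\cdot
\frac{\check t_{1,j}}{\check t_{1,j-1}} &&\text{if } i=0,\ n=2; \label{eq:r3}\\
\rho_u&=\frac{t_{1,j}}{t_{1,j-1}}\cdot
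\frac{t^{n-1}_{l-j,j-1}}{t^{n-1}_{l-j-1,j}} &&\text{if } i=0,\ n>2. \label{eq:r4}
\end{align}
\end{lemma}

\begin{proof}
At the corners that occur, formula \eqref{eq:lift} gives $x^n_{0,0}=1$ and
$x^2_{0,l}=\delta_1$, while $x^n_{l,0}$ is $\delta_n$ for even $n$ and $1$ for
odd $n$. So if we write $x$ in place of $t$, the right-hand sides account for all
arrows at $u$, except the arrows $(n;1,0)\to n$ for odd $n$ and the arrows
leaving $2,\dots,m$. Now substitute \eqref{eq:lift}. The determinant factors
cancel between numerator and denominator, except in three cases:
\begin{itemize}
\item in \eqref{eq:r2} with $n$ odd and $i=1$, they leave $\delta_n^{-1}$;
\item in \eqref{eq:r4} with $n-1$ even and $j=1$, they leave
$e_n/e_{n-1}=\delta_{n-1}$;
\item in \eqref{eq:r4} with $n-1$ odd and $j=l-1$, they leave $\delta_{n-1}$.
\end{itemize}
These are the vertices that meet an excepted arrow, and in each case that arrow
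cancels the leftover factor.
\end{proof}

\begin{lemma} \label{L:rank}
The rows of $B(\Dia)$ are linearly independent, and each has an entry $\pm1$.
\end{lemma}

\begin{proof}
The family $\bt$ is algebraically independent because $\bx$ is. Order it by
putting the $t^2_{0,j}$ first and sorting the rest by $n$ and then by $2i+j$.
Break ties so that $\check t^n_{i,j}$ precedes $t^n_{i,j}$. Use \eqref{eq:glue}
to write the ratios of Lemma \ref{L:ratio} as Laurent monomials in $\bt$. The
last factor of $\rho_u$ is then $t^n_{i+1,j}$ for $u=(n;i,j)$, and it is
$\check t^n_{i+1,j}$ for the dual vertex when that vertex is different from $u$.
These factors are distinct, so the $\rho_u$ are multiplicatively independent.
Finally, $(n;i,j)$ is joined by a single arrow to $(n;i+1,j)$ if $j>0$, and to
$(n;i,1)$ if $j=0$.
\end{proof}

\subsection{The exchange relations}

\begin{lemma} \label{L:exchange}
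For each mutable vertex $u$, the variable $x_u$ divides $P_u$ in $k[V]$.
\end{lemma}

\begin{proof}
Let $u=(n;i,j)$ with $i+j<l$, and take a general point of the irreducible
hypersurface $x_u=0$. No other member of $\bx$ vanishes there. So all $g_r$ are
invertible, $t^n_{i,j}=0$, and all terms in the formula for $\rho_u$ are nonzero.
It suffices to show that $\rho_u=-1$ at this point. We apply Lemma \ref{L:six} to
$(X_n,Y_n)$.

In \eqref{eq:r1}, the denominator is $abc\,\lambda_i\lambda_p\kappa_p$ and the
numerator is its negative.

In \eqref{eq:r2}, the matrix $M$ is a leading block of $X_n$. Passing to the dual
transposes $X_n$, so it exchanges $\lambda$ with $\kappa$ and $c$ with $a$.
In \eqref{eq:r3}, the matrix $M$ is a leading block of $g_1$, and duality
exchanges $\lambda$ with $\kappa$ and $c$ with $b$. The two ratios are therefore
$$\frac{-ac}{\lambda_i\kappa_i}\cdot\frac{-\lambda_i}{c}\cdot\frac{-\kappa_i}{a}=-1
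\qquad\text{and}\qquad
\frac{-\lambda_j\kappa_j}{bc}\cdot\frac{c}{\lambda_j}\cdot\frac{b}{\kappa_j}=-1.$$

In \eqref{eq:r4}, the first factor is $c/\lambda_j$. The combination of the first
$j$ rows of $Y_n$ with coefficients $\lambda$ is $(0,\dots,0,c,*,\dots,*)$, with
$j$ leading zeros. Multiply on the right by $w^{-1}X_{n-1}$, which turns $Y_n$
into $Y_{n-1}$. We find that the same combination of the first $j$ rows of
$Y_{n-1}$ equals a combination of the first $l-j$ rows of $X_{n-1}$, with last
coefficient $(-1)^jc$. So the matrix of $t^{n-1}_{l-j,j}$ has a left null vector
with entries $(-1)^{j+1}c$ and $\lambda_j$ in positions $l-j$ and $l$. This
matrix has a nonzero cofactor, so its left null vector is unique up to scale.
Lemma \ref{L:six}, applied to it, shows that the second factor of \eqref{eq:r4}
is $-\lambda_j/c$.
\end{proof}

\subsection{The cluster structure}

\begin{theorem} \label{T:main}
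For all $l,m\geq2$, the family $\wts$ is a weight configuration on $\Dia$, and
$$\SI_\bl(\kllm)=\uca(\Dia,\bx;\wts)\cong\uca(\Dia,\seed;\wts)$$
as graded algebras.
\end{theorem}

\begin{proof}
We apply Theorem \ref{T:crit}. The hypothesis on stabilizers is Lemma
\ref{L:slice}, and conditions (1)--(4) are Lemmas \ref{L:irr},
\ref{L:birational}, \ref{L:rank} and \ref{L:exchange}. By Lemma \ref{L:irr}, the
product of the frozen variables has degree
$$l+2\sum_{j=1}^{l-1}j=l^2$$
in each $g_r$. Its total degree is thus $ml^2=\dim V$, which is condition (5).
So $\SI_\bl(\kllm)=R=\uca(\Dia,\bx)$.

By Lemma \ref{L:compare}, $\bx$ and $\seed$ agree up to signs, so $x_v$ is a
weight vector of weight $\wts(v)$. The weight vector $x_u$ divides $P_u$ but
divides neither of its two monomials, so these monomials have the same weight.
Hence $\wts$ is a weight configuration. The two gradings of $R$ coincide, since
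they agree on the Laurent monomials in $\bx$. Finally, sending each $x_v$ to the
corresponding member of $\seed$ gives a graded isomorphism between the two upper
cluster algebras.
\end{proof}

\begin{example}
The signs in $\bx$ are needed for the equality, though not for the isomorphism;
in \cite{FF} they are absorbed into unspecified scalars. Let $l=2$ and $m=3$.
Then $x^3_{1,1}=-(g_1\adj(g_2)g_3)_{11}=-\widetilde s^{\,3}_{0,1}$, and the
exchange relation at $(2;1,1)$ reads
$$x^3_{1,1}\,x^2_{1,0}+\delta_2\,x^3_{1,0}\,x^2_{0,1}
=x^2_{1,1}\big((g_3)_{11}(g_2)_{21}-(g_3)_{21}(g_2)_{11}\big).$$
With $\widetilde s^{\,3}_{0,1}$ in place of $x^3_{1,1}$, the left-hand side would
not be divisible by $x^2_{1,1}$.
\end{example}

\end{document}
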